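\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bxi}{\boldsymbol\xi}
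\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H_-}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wto}{\stackrel{w}{\longrightarrow}}
\newcommand{\step}{\rightsquigarrow}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\title[Full feasibility prevents cycles]{Full feasibility prevents cycles in Lotka--Volterra systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bortolan, Kalita, Langa and Moura recently showed that generalized strict diagonal dominance rules out cycles in the invasion, connection and weak graphs of a Lotka--Volterra system. We replace dominance by a weaker hypothesis: for one growth vector, the $N$-species system with matrix $A$, or with matrix $A\tr$, has exactly $2^N$ equilibria. The three graphs are then acyclic for every growth vector. The hypothesis requires no stability and allows strong interactions and multistability. When $-A$ is a $P$-matrix only the boundary equilibria are needed, and for three species the resulting condition is necessary and sufficient. We also prove that the semiflow is gradient with respect to one compact set per community, for all growth vectors in the $P$-matrix case and for generic ones otherwise. Under Volterra--Lyapunov stability these sets are the equilibria. As applications we obtain a sharp criterion for strongly competing species and two families of food webs that are acyclic for all parameter values.
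\end{abstract}

\maketitle

\section*{Declarations}

\textbf{Use of generative AI.} This paper was written by an AI system (Claude), independently of the authors of \cite{BKLM26}. The proofs have not been refereed or machine-checked.

\medskip\textbf{Data availability.} The paper uses no data.

\section{Introduction}\label{sec:intro}

This paper concerns the Lotka--Volterra equations
\begin{equation}\label{eq:lv}\tag{LV}
\dot u_i=u_i\,r_i(\bu),\qquad r(\bu)=\bb+A\bu,\qquad i=1,\ldots,N,
\end{equation}
on the orthant $\R^N_{\ge0}$, with \emph{growth vector} $\bb\in\R^N$ and \emph{interaction matrix} $A=(a_{ij})$. It is a standing assumption that $a_{ii}<0$ for all $i$. When all solutions exist for positive times, they define a semiflow $\cT=\{T(t):t\ge0\}$. The support $\supp\bu=\{i:u_i>0\}$ is constant along each solution. At an equilibrium $\bx$, the \emph{invasion rate} $r_i(\bx)$ vanishes for $i\in\supp\bx$, and for any other species its sign tells whether a small population grows or declines.

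Which matrices guarantee, whatever $\bb$ may be, that a sequence of invasions never leads back to a community already visited? Following \cite{HSch,BKLM26}, we phrase the question in terms of three directed graphs on the set of equilibria.

\begin{definition}\label{def:graphs}
Take two different equilibria $\bx,\by$, and put $I=\supp\bx$ and $J=\supp\by$.
\begin{enumerate}[label={\bf (\alph*)}]
\item The \emph{weak graph} $\mathrm{WG}$ has the edge $\bx\wto\by$ when $r_j(\bx)\ge0$ for $j\in J\setminus I$ and $r_i(\by)\le0$ for $i\in I\setminus J$.
\item The \emph{invasion graph} $\mathrm{IG}$ has the edge $\bx\to\by$ when all these inequalities are strict.
\item The \emph{connection graph} $\mathrm{CG}$ has an edge from $\bx$ to $\by$ when some solution tends to $\bx$ as $t\to-\infty$ and to $\by$ as $t\to\infty$.
\end{enumerate}
\end{definition}

We write $A_{I,J}$ for the submatrix with rows in $I$ and columns in $J$, $A_I=A_{I,I}$, and $\bu_I$ for a subvector. Inequalities between vectors hold entry by entry. A \emph{$P$-matrix} is a matrix whose principal minors are all positive. The class $\cV$ of \emph{Volterra--Lyapunov stable} matrices consists of those $A$ for which $HA+A\tr H$ is negative definite for some positive diagonal $H$. The class $\cH$ of \emph{generalized strictly diagonally dominant} matrices consists of those $A$ that satisfy
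\begin{equation}\label{eq:dominance}
|a_{ii}|v_i>\sum_{j\ne i}|a_{ij}|v_j\qquad(i=1,\ldots,N)
\end{equation}
for some $\bv>\zero$. An equivalent condition is $\rho(B)<1$, where $\rho$ is the spectral radius, $B_{ii}=0$, and $B_{ij}=|a_{ij}|/|a_{ii}|$ for $i\ne j$. It is classical that $\cH\subseteq\cV$, and that $-A$ is a $P$-matrix for $A\in\cV$.

After partial results in \cite{BKLM25}, Bortolan, Kalita, Langa and Moura obtained the following answer.

\begin{proposition}[{\cite[Theorem~1.3]{BKLM26}}]\label{prop:old}
Let $A\in\cH$ and $\bb\in\R^N$. Then none of the three graphs has a cycle, and every homoclinic solution is constant. The semiflow has a global attractor and is gradient with respect to its equilibria, and every bounded complete solution converges to an equilibrium as $t\to-\infty$.
\end{proposition}

Condition \eqref{eq:dominance} ignores the signs of the interactions. If all species interact with comparable strength, it forces each interaction to be of order $1/N$ relative to self-limitation. The condition that we propose has neither restriction.

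\begin{definition}\label{def:F}
A nonempty set $I\subseteq\{1,\ldots,N\}$ is \emph{feasible} for the pair $(A,\bp)$ if $A_I$ is nonsingular and $-A_I^{-1}\bp_I>\zero$. The matrix $A$ is \emph{fully feasible} if, for some $\bp>\zero$, all nonempty sets are feasible for $(A,\bp)$. It is \emph{boundary feasible} if, for some $\bp>\zero$, all nonempty proper subsets are. We write $A\in\cF$ if one of the following holds:
\begin{enumerate}[label={\bf (F\arabic*)}]
\item $A$ or $A\tr$ is fully feasible;
\item $-A$ is a $P$-matrix, and $A$ or $A\tr$ is boundary feasible.
\end{enumerate}
\end{definition}

Thus $A$ is fully feasible precisely when \eqref{eq:lv} has exactly $2^N$ equilibria for some growth vector $\bp$. This vector is only a certificate and has no relation to $\bb$.

For $A\in\cF$ all principal submatrices are nonsingular, so a set $I$ supports at most one equilibrium. If it does, we call $I$ \emph{admissible} and denote the equilibrium by $\bx^I$. Let $C_I=\{\bu\ge\zero:\supp\bu=I\}$, and let $\cM_I$ be the union of all compact invariant subsets of $C_I$. We can now state the main result.

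\begin{theorem}\label{thm:main}
Let $A\in\cF$ and let $\bb\in\R^N$ be arbitrary.
\begin{enumerate}[label={\bf (\alph*)}]
\item The graphs $\mathrm{WG}$, $\mathrm{IG}$ and $\mathrm{CG}$ are acyclic.
\item The semiflow $\cT$ is well defined and has a global attractor.
\item Suppose that $-A$ is a $P$-matrix, or that no absent species has invasion rate zero at an equilibrium. Then the sets $\cM_I$ are compact and $\cT$ is gradient with respect to them: some continuous $\mathcal L\colon\R^N_{\ge0}\to\R$ is constant on each $\cM_I$ and satisfies
\[
\mathcal L(T(t)\bu)<\mathcal L(\bu)\qquad\text{for } t>0 \text{ and } \bu\notin\textstyle\bigcup_I\cM_I.
\]
Each solution approaches a single set $\cM_I$, and its time average converges to $\bx^I$.
\item If $A\in\cV$, then $\cM_I=\{\bx^I\}$ for every admissible $I$, and all conclusions of Proposition~\ref{prop:old} hold.
\end{enumerate}
We have $\cH\subseteq\cF\cap\cV$, with strict inclusion for $N\ge2$. If $N\le3$ and $-A$ is a $P$-matrix, then $A\in\cF$ is also necessary for \textup{(a)} to hold for every $\bb$.
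\end{theorem}

The second alternative in (c) holds for all $\bb$ outside finitely many hyperplanes. The class $\cF$ contains matrices in $\cV$ with arbitrarily large $\rho(B)$, unstable matrices, and matrices with $N$ alternative stable states. We do not claim that it is necessary for acyclicity when $N\ge4$, nor that it contains the symmetric and nearly symmetric matrices treated separately in \cite{BKLM26}.

The proof of (a) starts from the observation that, along a weak edge, no coordinate of $-A\bx$ decreases among the species involved. If $A\tr$ is fully feasible, this makes the weighted biomass $\bp\tr\bx$ increase. If $A$ itself is fully feasible, it can happen that no linear function increases along all edges for all $\bb$. We then use the $2^N$ equilibria belonging to $\bp$ to build a piecewise linear function that does not decrease. By perturbing $\bp$ we show that any cycle would contain a species that is never absent. A translation of the cycle removes all such species and gives a contradiction.

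The closest earlier work, apart from \cite{BKLM26}, lies in linear complementarity theory. When $-A$ is a $P$-matrix, a certificate of full feasibility is an \emph{$n$-step vector} in the sense of Pang and Chandrasekaran \cite{PC}, who found such vectors for dominant matrices. A $P$-matrix whose transpose has an $n$-step vector is a \emph{hidden Minkowski} matrix, and conversely \cite{PC,ML}. These matrices can be recognized in polynomial time, and their complementarity problems are equivalent to linear programs over combinatorial cubes \cite{Mangasarian,GMR,Klaus}. For hidden Minkowski $-A$, our Theorem~\ref{thm:linear} is in substance the monotonicity of the objective function of that program. To our knowledge, acyclicity is new for fully feasible $A$, even in the $P$-matrix case, and it is new for fully feasible $A\tr$ outside that case.

Part (c) builds on Hofbauer and Schreiber \cite{HSch}, who obtain a Morse decomposition of the boundary from an acyclic invasion graph with nonzero invasion rates. Beldiman and Halanay \cite{BH} combine that decomposition with time averages, again for nonzero rates. Zero rates are allowed in \cite[Corollary~2.11]{BKLM26}, but only for $A\in\cV$. We treat the whole orthant and allow zero rates whenever $-A$ is a $P$-matrix.

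In ecological terms, if some environment lets every subset of the species pool be at equilibrium together, then assembly cannot cycle in any environment. This bears on the question of Spaak and Schreiber \cite{SS} about which food-web topologies force acyclicity. We show that a tree of self-limited species does so if each species has at most one prey, or if each has at most one predator. We also exhibit a tree of six species with a heteroclinic cycle.

Section~\ref{sec:acyclic} establishes acyclicity, and Section~\ref{sec:gradient} derives the gradient structure and Theorem~\ref{thm:main}. Section~\ref{sec:sharp} contains two converse results. Section~\ref{sec:strong} gives explicit families in $\cF$ with strong interactions. Appendix~\ref{sec:app} relates $\cF$ to diagonal dominance.

\section{Acyclicity under full feasibility}\label{sec:acyclic}

From now on $Q=(q_{ij})=-A$, so that $r(\bu)=\bb-Q\bu$. We use the following standard facts about a $P$-matrix $Q$, see \cite{CPS}.
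\begin{enumerate}[label={\bf (P\arabic*)}]
\item For every $\bd\ne\zero$ there is an index $i$ with $d_i(Q\bd)_i>0$.
\item There is $\bw>\zero$ with $Q\tr\bw>\zero$.
\item Principal submatrices of $Q$, and their Schur complements, are $P$-matrices.
\end{enumerate}

For arbitrary $\bx,\by\in\R^N_{\ge0}$ we write $\bx\step\by$, and speak of a \emph{step} with support $U=\supp(\bx+\by)$, if
\begin{equation}\label{eq:step}
\bigl(Q(\by-\bx)\bigr)_i\ge0\qquad\text{for all } i\in U.
\end{equation}
This notion does not involve $\bb$.

\begin{lemma}\label{lem:step}
Every weak edge is a step. If $Q$ is a $P$-matrix, then no weak edge starts at an equilibrium $\by$ with $r(\by)\le\zero$, and every edge of a cycle in $\mathrm{WG}$ has a proper subset of $\{1,\ldots,N\}$ as its support.
\end{lemma}
\begin{proof}
Invasion rates of resident species are zero. Hence, for two different equilibria, $\bx\wto\by$ is equivalent to
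\begin{equation}\label{eq:signs}
r_i(\bx)\ge0\ge r_i(\by)\qquad\text{for all } i\in\supp(\bx+\by).
\end{equation}
Since $Q(\by-\bx)=r(\bx)-r(\by)$, this implies \eqref{eq:step}.

Let $Q$ be a $P$-matrix, and suppose that $r(\by)\le\zero$ and $\by\wto\bz$. Put $\bd=\bz-\by\ne\zero$. For $i\in\supp(\by+\bz)$ we get $r_i(\by)=0$ from \eqref{eq:signs}, and therefore
\[
d_i(Q\bd)_i=-(z_i-y_i)r_i(\bz)=y_ir_i(\bz)\le0.
\]
For the other indices $d_i=0$, which contradicts (P1). By \eqref{eq:signs}, an edge whose support contains all species ends at an equilibrium with $r\le\zero$. Such an edge cannot be continued, so it lies on no cycle.
\end{proof}

Feasibility for the transpose gives a linear potential.

\begin{theorem}\label{thm:linear}
Let $\bx\step\by$ and $\bx\ne\by$. If the support $U$ of this step is feasible for $(A\tr,\bp)$, then $\bp\tr\bx<\bp\tr\by$.
\end{theorem}
\begin{proof}
There is $\bw>\zero$ with $Q_U\tr\bw=\bp_U$. As $\by-\bx$ vanishes outside $U$,
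\[
\bp\tr(\by-\bx)=\bw\tr Q_U(\by-\bx)_U.
\]
The vector $Q_U(\by-\bx)_U$ is nonnegative by \eqref{eq:step}, and it is nonzero because $Q_U$ is nonsingular.
\end{proof}

We turn to feasibility for $A$ itself. To treat (F1) and (F2) together, let $\cU$ be either the family of all subsets of $\{1,\ldots,N\}$ or the family of all proper subsets. Put
\begin{align*}
X&=\{\bx\ge\zero:\supp\bx\in\cU\},\\
\Pi&=\{\bp>\zero:\text{every nonempty } I\in\cU \text{ is feasible for } (A,\bp)\}.
\end{align*}
The set $\Pi$ is open, being defined by finitely many strict linear inequalities.

\begin{lemma}\label{lem:level}
For every $\bp\in\Pi$ there is a continuous function $\tau_\bp\colon X\to[0,\infty)$ with $\tau_\bp(\zero)=0$ and the following properties.
\begin{enumerate}[label={\bf (\alph*)}]
\item If $\bx\ne\zero$, then $\tau_\bp(\bx)>0$, and $(Q\bx)_k=\tau_\bp(\bx)\,p_k$ for some $k\in\supp\bx$.
\item If $\bx\step\by$ is a step with support in $\cU$, then $\tau_\bp(\bx)\le\tau_\bp(\by)$.
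\end{enumerate}
\end{lemma}
\begin{proof}
For nonempty $I\in\cU$, let $\bv^I$ be the vector $Q_I^{-1}\bp_I$ extended by zeros. It has support $I$, and $(Q\bv^I)_k=p_k$ for $k\in I$. We define $\tau=\tau_\bp$ by induction on the sets $X_n=\{\bx\in X:|\supp\bx|\le n\}$, starting from $\tau(\zero)=0$.

Suppose that $\tau$ is continuous on $X_{n-1}$ and satisfies (a) there. For $I\in\cU$ with $|I|=n$ and $\bx$ in the closed face $\overline{C_I}$, set
\[
\lambda=\min_{i\in I}\frac{x_i}{v^I_i},\qquad \bx'=\bx-\lambda\bv^I\in X_{n-1},\qquad \tau(\bx)=\lambda+\tau(\bx').
\]
This formula is continuous on $\overline{C_I}$. On $\overline{C_I}\cap X_{n-1}$ we have $\lambda=0$, so it agrees with the previous definition. Two different faces with $n$ species meet only in $X_{n-1}$, and hence $\tau$ is well defined and continuous on $X_n$.

If $\supp\bx=I$, then $\tau(\bx)\ge\lambda>0$. Let $k$ be the index that (a) provides for $\bx'$, or any element of $I$ if $\bx'=\zero$. Then $k\in I$ and
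\[
(Q\bx)_k=\lambda p_k+\tau(\bx')p_k=\tau(\bx)p_k.
\]
This completes the induction and proves (a).

For (b) we may assume that $U=\supp(\bx+\by)$ is nonempty. The points $\bz(s)=(1-s)\bx+s\by$, $0\le s\le1$, lie in $\overline{C_U}\subseteq X$. By \eqref{eq:step}, the affine functions
\[
g_k(s)=(Q\bz(s))_k/p_k,\qquad k\in U,
\]
are nondecreasing. By (a), the continuous function $g(s)=\tau(\bz(s))$ equals one of them at every $s$; this is also true if $\bz(s)=\zero$. There are finitely many points at which two distinct functions among the $g_k$ meet. On each interval between such points, continuity forces $g$ to coincide with a single $g_k$. Thus $g$ is nondecreasing.
\end{proof}

For $Q=\Id$ and $\bp=\one$, the successive subtractions above give the decomposition into level sets that underlies the Lov\'asz extension \cite{Lovasz}, and $\tau_\bp(\bx)=\max_ix_i$. As this case shows, $\tau_\bp$ need not increase strictly along a step. We overcome this by using all $\bp\in\Pi$ at once.

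\begin{theorem}\label{thm:closed}
Assume that $\Pi\ne\varnothing$. If
\[
\bx_1\step\bx_2\step\cdots\step\bx_m\step\bx_1
\]
and all these steps have their supports in $\cU$, then $\bx_1=\cdots=\bx_m$.
\end{theorem}
\begin{proof}
Suppose that the points are not all equal. Let $\mathbf m$ be their coordinatewise minimum, and put $\bz_a=\bx_a-\mathbf m\ge\zero$. The translation preserves differences and can only shrink supports. Hence $\bz_1\step\cdots\step\bz_m\step\bz_1$, again with supports in $\cU$. By the choice of $\mathbf m$,
\begin{equation}\label{eq:empty}
\supp\bz_1\cap\cdots\cap\supp\bz_m=\varnothing.
\end{equation}

Take any $\bp\in\Pi$. By Lemma~\ref{lem:level}(b), the numbers $\tau_\bp(\bz_a)$ have a common value $\theta$. Some $\bz_a$ is nonzero, so $\theta>0$, and then all $\bz_a$ are nonzero. Lemma~\ref{lem:level}(a) gives indices $k_a\in\supp\bz_a$ with $(Q\bz_a)_{k_a}=\theta p_{k_a}>0$. By \eqref{eq:empty} two of them differ, say $k=k_a\ne k_{a'}=l$. Eliminating $\theta$, we find
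\[
(Q\bz_a)_k\,p_l=(Q\bz_{a'})_l\,p_k.
\]
This is a nontrivial linear equation for $\bp$. The points $\bz_a$ do not depend on $\bp$, and there are only finitely many choices of $a,a',k,l$. So the nonempty open set $\Pi$ is covered by finitely many hyperplanes, which is impossible.
\end{proof}

\begin{corollary}\label{cor:acyclic}
If $A\in\cF$, then $\mathrm{WG}$ is acyclic for every $\bb$.
\end{corollary}
\begin{proof}
Let $\cU$ consist of all subsets in case (F1), and of the proper subsets in case (F2). By Lemma~\ref{lem:step}, a cycle in $\mathrm{WG}$ is a nonconstant closed sequence of steps with supports in $\cU$. Theorem~\ref{thm:linear} rules this out if the feasibility hypothesis concerns $A\tr$, and Theorem~\ref{thm:closed} does so if it concerns $A$.
\end{proof}

\begin{remark}
Under (F1) the argument proves more. A sequence of weak edges cannot return to its starting point even if each edge belongs to a different growth vector.
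\end{remark}

\section{Gradient structure without Volterra--Lyapunov stability}\label{sec:gradient}

Outside $\cV$ a face may carry recurrent dynamics other than an equilibrium, so cycles between general invariant sets have to be excluded. Until the proof of Theorem~\ref{thm:main} we assume only the following.
\begin{enumerate}[label={\bf (H\arabic*)}]
\item All principal submatrices of $A$ are nonsingular, and $\cT$ has a global attractor $\mathcal A$.
\item Either $Q$ is a $P$-matrix, or $r_j(\bx^I)\ne0$ for all admissible $I$ and all $j\notin I$.
\end{enumerate}
The compact set $\mathcal A$ is the union of all bounded complete solutions, and \eqref{eq:lv} defines a flow on it. The first lemma is the classical averaging property of \eqref{eq:lv}, cf.\ \cite[Section~5.2]{HSig}.

\begin{lemma}\label{lem:average}
Let $\bxi$ be a solution with support $S$.
\begin{enumerate}[label={\bf (\alph*)}]
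\item If $\omega(\bxi)\subseteq C_J$, then $J\subseteq S$ is admissible, the time average of $\bxi$ converges to $\bx^J$, and $r_i(\bx^J)\le0$ for all $i\in S$.
\item If $\bxi$ is bounded and complete and $\alpha(\bxi)\subseteq C_I$, then $I\subseteq S$ is admissible and $r_i(\bx^I)\ge0$ for all $i\in S$.
\end{enumerate}
If both hypotheses hold and $I\ne J$, then $\bx^I\wto\bx^J$. Hypothesis \textup{(H2)} is not needed here.
\end{lemma}
\begin{proof}
Put $\bar\bxi(t)=\frac1t\int_0^t\bxi(s)\,ds$. Since $r$ is affine,
\[
r_i(\bar\bxi(t))=\frac1t\log\frac{\xi_i(t)}{\xi_i(0)}\qquad\text{for } i\in S.
\]
Let $\bz$ be a limit point of $\bar\bxi(t)$ as $t\to\infty$. It lies in the convex hull of $\omega(\bxi)$, hence in $C_J$. The solution is bounded above, so $r_i(\bz)\le0$ for $i\in S$. For $i\in J$ the coordinate $\xi_i$ is also bounded away from zero, so $r_i(\bz)=0$. Thus $\bz=\bx^J$, which proves (a). Letting $t\to-\infty$ gives (b), and the last assertion follows from \eqref{eq:signs}.
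\end{proof}

In particular, $\cM_I$ is nonempty exactly when $I$ is admissible. The next lemma takes the place of hyperbolicity.

\begin{lemma}\label{lem:isolated}
Let $I$ be admissible.
\begin{enumerate}[label={\bf (\alph*)}]
\item Let $S\supsetneq I$, and let $r_j(\bx^I)=0$ for all $j\in S$. Then there is no bounded solution on $(-\infty,0]$ with support $S$ whose coordinates in $I$ are bounded away from zero.
\item If $\cM_I$ is compact, then it has a compact neighborhood $W_I$ in $\R^N_{\ge0}$ such that every complete solution contained in $W_I$ lies in $\cM_I$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a solution $\bxi$ with support $S\supsetneq I$, put $Z=S\setminus I$ and
\[
\bl=\log\bxi_Z-Q_{Z,I}Q_I^{-1}\log\bxi_I,\qquad \Sigma=Q_Z-Q_{Z,I}Q_I^{-1}Q_{I,Z}.
\]
Logarithms are taken entrywise, and the terms involving $I$ are omitted if $I=\varnothing$. From $r(\bxi)=r(\bx^I)-Q(\bxi-\bx^I)$ we obtain
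\begin{equation}\label{eq:reduced}
\dot\bl=r(\bx^I)_Z-\Sigma\,\bxi_Z.
\end{equation}
On any time interval where $\bxi$ is bounded and $\bxi_I$ is bounded away from zero, $\bl-\log\bxi_Z$ is bounded. In particular, $\bl$ is bounded above there.

(a) The second alternative in (H2) fails, so $Q$ is a $P$-matrix. By (P2) and (P3) there is $\bw>\zero$ with $\Sigma\tr\bw>\zero$. If a solution as in (a) existed, then \eqref{eq:reduced} would give
\begin{equation}\label{eq:decrease}
\tfrac{d}{dt}\,\bw\tr\bl=-(\Sigma\tr\bw)\tr\bxi_Z<0.
\end{equation}
So $\bw\tr\bl(t)\ge\bw\tr\bl(0)$ for $t\le0$. Since every coordinate of $\bl$ is bounded above, every coordinate is then bounded below on $(-\infty,0]$. Thus $\bxi_Z$ is bounded away from zero. Now \eqref{eq:decrease} yields $\bw\tr\bl(t)\to+\infty$ as $t\to-\infty$, a contradiction.

(b) Let $W_I$ be the closed $\delta$-neighborhood of $\cM_I$. For small $\delta$ the coordinates in $I$ are bounded away from zero on $W_I$. We may also arrange that $|(\Sigma\bu_Z)_j|\le\frac12|r_j(\bx^I)|$ for all $\bu\in W_I$, all $Z$, and all $j\in Z$ with $r_j(\bx^I)\ne0$.

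Let $\bxi$ be a complete solution in $W_I$, and suppose that its support $S$ is larger than $I$. If $r_j(\bx^I)\ne0$ for some $j\in Z$, then \eqref{eq:reduced} shows that $\ell_j\to+\infty$ in one time direction, which is impossible. So $r_j(\bx^I)=0$ for all $j\in S$, and this contradicts (a). Hence $S=I$, and the closure of the orbit is a compact invariant subset of $C_I$.
\end{proof}

\begin{theorem}\label{thm:morse}
Assume \textup{(H1)}, \textup{(H2)} and that $\mathrm{WG}$ is acyclic. Then all sets $\cM_I$ are compact. Every bounded complete solution $\bxi$ either lies in one of them, or satisfies
\begin{equation}\label{eq:connect}
\alpha(\bxi)\subseteq\cM_I,\qquad\omega(\bxi)\subseteq\cM_J,\qquad\bx^I\wto\bx^J
\end{equation}
for some $I\ne J$.
\end{theorem}
\begin{proof}
We show by induction on $|S|$ that $\cM_S$ is compact and that the stated alternative holds for solutions with support $S$. This is clear for $S=\varnothing$. Let it hold for all proper subsets of $S$.

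\emph{Step 1.} Let $\Lambda\subseteq\overline{C_S}$ be a compact invariant set, and let $\mathcal I$ be the family of all $I\subsetneq S$ with $\Lambda\cap\cM_I\ne\varnothing$. Suppose that, for every $I\in\mathcal I$, the set $\Lambda\setminus\cM_I$ contains an \emph{outgoing} solution, whose $\alpha$-limit lies in $\cM_I$, and an \emph{incoming} solution, whose $\omega$-limit lies in $\cM_I$. We claim that $\Lambda\subseteq C_S$.

Otherwise $\Lambda$ contains a solution with smaller support. Its $\omega$-limit provides some $I_0\in\mathcal I$, by the induction hypothesis. If the outgoing solution at $I\in\mathcal I$ has support smaller than $S$, the induction hypothesis gives an edge $\bx^I\wto\bx^{I'}$ with $I'\in\mathcal I$. Follow such edges from $I_0$. The graph is finite and acyclic, so we reach some $I\in\mathcal I$ whose outgoing solution has support $S$. Following incoming solutions backwards from $I_0$, we likewise reach some $J\in\mathcal I$ whose incoming solution has support $S$.

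We now have a path in $\mathrm{WG}$ from $\bx^J$ to $\bx^I$, possibly of length zero. By Lemma~\ref{lem:average},
\[
r_i(\bx^I)\ge0\ge r_i(\bx^J)\qquad\text{for all } i\in S.
\]
If $I\ne J$, then $\bx^I\wto\bx^J$, which closes a cycle. If $I=J$, then all these rates vanish, and the outgoing solution at $I$ contradicts Lemma~\ref{lem:isolated}(a). The claim follows.

\emph{Step 2.} Outgoing and incoming solutions are produced by the Butler--McGehee argument, cf.\ \cite{BFW}. Let $I\subsetneq S$, and let $\bxi_n$ be bounded complete solutions such that $\bxi_n(0)$ converges to a point of $\cM_I$. Suppose that each $\bxi_n$ leaves $W_I$ in both time directions. For large $n$, let $[s_n,t_n]$ be the maximal interval around $0$ on which $\bxi_n$ stays in $W_I$.

Since $\cM_I$ is invariant, continuous dependence gives $s_n\to-\infty$ and $t_n\to\infty$. A limit point of $\bxi_n(t_n)$ lies on the relative boundary of $W_I$, hence outside $\cM_I$, and its backward orbit stays in $W_I$. By Lemma~\ref{lem:isolated}(b) its $\alpha$-limit lies in $\cM_I$, so it belongs to an outgoing solution. In the same way, a limit point of $\bxi_n(s_n)$ belongs to an incoming solution.

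\emph{Step 3.} Take $\Lambda=\overline{\cM_S}\subseteq\mathcal A$. If $\Lambda$ meets $\cM_I$ with $I\subsetneq S$, choose solutions $\bxi_n$ in $\cM_S$ such that $\bxi_n(0)$ converges to a point of $\cM_I$. Their limit sets lie in $C_S$, so by Lemma~\ref{lem:isolated}(b) they are not contained in $W_I$. Thus Step~2 applies, and the solutions it produces lie in $\Lambda$. By Step~1, $\Lambda\subseteq C_S$. Hence $\cM_S=\Lambda$ is compact.

\emph{Step 4.} Let $\bxi$ be a bounded complete solution with support $S$, and suppose that $\Lambda=\omega(\bxi)$ is not contained in any $\cM_I$ with $I\subsetneq S$. If $\Lambda$ meets such an $\cM_I$, then $\Lambda\not\subseteq W_I$ by Lemma~\ref{lem:isolated}(b). So $\bxi$ is outside $W_I$ at arbitrarily large times. Choose $\theta_n\to\infty$ such that $\bxi(\theta_n)$ converges to a point of $\cM_I$, and apply Step~2 to $\bxi_n=\bxi(\theta_n+\cdot)$. Both $\theta_n+s_n$ and $\theta_n+t_n$ tend to infinity, so the resulting solutions lie in $\Lambda$. Step~1 gives $\Lambda\subseteq C_S$, that is, $\Lambda\subseteq\cM_S$. The same reasoning applies to $\alpha(\bxi)$.

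Therefore $\alpha(\bxi)\subseteq\cM_I$ and $\omega(\bxi)\subseteq\cM_J$ for some $I,J\subseteq S$. If $I\ne J$, then Lemma~\ref{lem:average} gives \eqref{eq:connect}. If $I=J$, it gives $r_i(\bx^I)=0$ for all $i\in S$, and then $S=I$ by Lemma~\ref{lem:isolated}(a). In that case the orbit has compact closure in $C_S$, so it lies in $\cM_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(b) We use the boundedness criterion of \cite[Section~15.2]{HSig}. Suppose that for every nonzero $\bx\ge\zero$ there is $k\in\supp\bx$ with $(Q\bx)_k>0$. Then, for every $\bb$, all solutions exist for $t\ge0$ and eventually remain in a fixed bounded set. In finite dimension this yields a global attractor \cite{Hale}.

If $Q$ is a $P$-matrix, the criterion holds by (P1). If $A$ is fully feasible, it holds by Lemma~\ref{lem:level}(a). If $A\tr$ is fully feasible, put $U=\supp\bx$ and take $\bw>\zero$ with $Q_U\tr\bw=\bp_U$. Then $\bw\tr(Q\bx)_U=\bp\tr\bx>0$, and the criterion holds again. This proves (b), and with it (H1).

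(a) By Corollary~\ref{cor:acyclic}, $\mathrm{WG}$ is acyclic. It contains $\mathrm{IG}$ by definition and $\mathrm{CG}$ by Lemma~\ref{lem:average}.

(c) By Theorem~\ref{thm:morse} and Lemma~\ref{lem:isolated}(b), the nonempty $\cM_I$ form a finite family of disjoint, compact, isolated invariant sets. Every other bounded complete solution connects two of them, and these connections form no cycle and no loop. Under these conditions, the main theorem of \cite{ACCL} provides a continuous $V\colon\R^N_{\ge0}\to\R$ that is nonincreasing along solutions and constant on each $\cM_I$, and such that $t\mapsto V(T(t)\bu)$ is constant only for $\bu\in\bigcup_I\cM_I$. Put
\[
\mathcal L(\bu)=\int_0^\infty e^{-s}\,V(T(s)\bu)\,ds.
\]
This function is continuous, constant on each $\cM_I$, and nonincreasing along solutions. If $\mathcal L(T(t)\bu)=\mathcal L(\bu)$ for some $t>0$, then $s\mapsto V(T(s)\bu)$ is periodic and monotone. It is therefore constant, and $\bu\in\bigcup_I\cM_I$.

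An $\omega$-limit set is invariant and connected, and $\mathcal L$ is constant on it. Hence it lies in one $\cM_I$, and Lemma~\ref{lem:average}(a) gives the limit of the time average.

(d) For $A\in\cV$ the matrix $Q$ is a $P$-matrix, so (c) applies. Let $\bx=\bx^I$, and let $H=\diag(h_i)$ be as in the definition of $\cV$. On $C_I$, Goh's function \cite{Goh}
\[
\sum_{i\in I}h_i\Bigl(u_i-x_i-x_i\log\frac{u_i}{x_i}\Bigr)
\]
is nonnegative and vanishes only at $\bx$. Its derivative along solutions is $\frac12(\bu-\bx)\tr(HA+A\tr H)(\bu-\bx)$. This derivative is zero at a point where the function attains its maximum over $\cM_I$. That point is thus $\bx$, and $\cM_I=\{\bx\}$. The conclusions of Proposition~\ref{prop:old} now follow from (a)--(c) and Theorem~\ref{thm:morse}.

Finally, $\cH\subseteq\cF$ by Proposition~\ref{prop:H}. For $N\ge2$, food chains with strong interactions lie in $(\cF\cap\cV)\setminus\cH$ by Proposition~\ref{prop:web}. For $N\le2$ every matrix with negative diagonal is boundary feasible, and necessity for $N=3$ is Proposition~\ref{prop:three}.
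\end{proof}

\section{Sharpness of the feasibility condition}\label{sec:sharp}

\subsection{The condition is necessary for three species}

For three species and a $P$-matrix, the only obstruction to $A\in\cF$ is cyclic competition of May--Leonard type \cite{MayLeonard}.

\begin{proposition}\label{prop:three}
Let $N=3$, let $Q$ be a $P$-matrix, and put $\beta_{ij}=q_{ij}/q_{jj}$. The following are equivalent:
\begin{enumerate}[label={\bf (\roman*)}]
\item $A\in\cF$;
\item $\mathrm{WG}$ is acyclic for every $\bb$;
\item $\beta_{12}^+\beta_{23}^+\beta_{31}^+<1$ and $\beta_{13}^+\beta_{32}^+\beta_{21}^+<1$, where $s^\pm=\max\{\pm s,0\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Corollary~\ref{cor:acyclic} shows that (i) implies (ii). For the other implications, note that $\beta_{ij}\beta_{ji}<1$ for $i\ne j$, because the principal minors of order two are positive.

Suppose that (iii) fails, say for the first product. Take $\bb=(\beta_{12}\beta_{23},\beta_{23},1)\tr>\zero$. For $(i,j)=(1,2),(2,3),(3,1)$ we then have $b_i\le\beta_{ij}b_j$, and consequently $\beta_{ji}b_i<b_j$. These inequalities say that $r_i(\bx^{\{j\}})\le0<r_j(\bx^{\{i\}})$. The three single-species equilibria thus form a cycle in $\mathrm{WG}$, and (ii) fails.

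Suppose that (iii) holds. Give the arc $i\to j$, $i\ne j$, the weight $\theta\beta_{ij}^+$, where $\theta>1$ is so close to $1$ that the product of the weights around every cycle is less than $1$. Let $p_i\ge1$ be the largest product of weights along a walk that starts at $i$, the empty walk included. Then $p_i\ge\theta\beta_{ij}^+p_j$, and so $p_i>\beta_{ij}p_j$ for $i\ne j$. By Cramer's rule, all pairs are feasible for $(A,\bp)$. So are all singletons, and (F2) holds.
\end{proof}

\begin{remark}
The sets $\cM_I$ in Theorem~\ref{thm:main}(c) cannot be replaced by equilibria. The $P$-matrix
\[
Q=\begin{pmatrix}1&0&3\\-3&1&0\\0&-3&1\end{pmatrix}
\]
satisfies (iii) and has the eigenvalues $1+3\zeta$, where $\zeta^3=1$. Two of them have negative real part. For $\bb=Q\one$, a nonconstant solution therefore emanates from the equilibrium $\one$. No weak edge starts there, by Lemma~\ref{lem:step}. Theorem~\ref{thm:morse} shows that this solution lies in $\cM_{\{1,2,3\}}$, so it cannot tend to another equilibrium.
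\end{remark}

\subsection{The exact range of linear potentials}

The proof of Proposition~\ref{prop:old} in \cite{BKLM26} produces weights $\bc$, independent of $\bb$, such that $\bc\tr\bx$ increases along every edge. We determine when such weights exist.

\begin{proposition}\label{prop:biomass}
Let all principal submatrices of $A$ be nonsingular, and let $\bc\in\R^N$. The inequality $\bc\tr\bx<\bc\tr\by$ holds for every $\bb$ and every edge $\bx\to\by$ of $\mathrm{IG}$ if and only if all nonempty sets are feasible for $(A\tr,\bc)$. In that case $\bc>\zero$.
\end{proposition}
\begin{proof}
Sufficiency follows from Theorem~\ref{thm:linear}. For necessity, fix a set $U$ and an index $j\in U$. Let $\bd$ be the column of $Q_U^{-1}$ with index $j$, extended by zeros. By Cramer's rule, $d_j=\det Q_{U\setminus\{j\}}/\det Q_U\ne0$. Choose $\bz\ge\zero$ with support $U\setminus\{j\}$ and with $z_i>|d_i|$ on this support.

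If $d_j>0$, put $\bx=\bz$, $\by=\bz+\bd$ and $\bb=Q\by$. Then $\bx,\by$ are equilibria with supports $U\setminus\{j\}$ and $U$, and $r_j(\bx)=1$. If $d_j<0$, put $\bx=\bz-\bd$, $\by=\bz$ and $\bb=Q\bx$. Then $\bx,\by$ are equilibria with supports $U$ and $U\setminus\{j\}$, and $r_j(\by)=-1$. In both cases $\bx\to\by$, so
\begin{equation}\label{eq:cd}
0<\bc\tr\bd=\bigl((Q_U\tr)^{-1}\bc_U\bigr)_j.
\end{equation}
Hence $U$ is feasible for $(A\tr,\bc)$. Singletons give $\bc>\zero$.
\end{proof}

\section{Explicit criteria for strong interactions}\label{sec:strong}

\subsection{Dominance relative to a common level of competition}

In the next criterion the interactions are measured from an arbitrary level $\mu$ instead of from zero.

\begin{proposition}\label{prop:mean}
Let $q_{ii}=1$ for all $i$. Suppose that, for some $\mu\ge0$,
\begin{equation}\label{eq:mean}
\max_i\sum_{j\ne i}(q_{ij}-\mu)^++\max_i\sum_{j\ne i}(q_{ij}-\mu)^-<|1-\mu|.
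\end{equation}
Then $A$ is fully feasible. If $\mu<1$, then $Q$ is a $P$-matrix. If $\mu>1$, then for $\bb=\one$ all $N$ single-species equilibria are asymptotically stable.
\end{proposition}
\begin{proof}
By \eqref{eq:mean}, $\mu\ne1$. Write $Q=\mu\one\one\tr+(1-\mu)D$, so that $d_{ii}=1$. Put $\delta^\pm=\max_i\sum_{j\ne i}d_{ij}^\pm$. Then \eqref{eq:mean} reads $\delta^++\delta^-<1$, and Lemma~\ref{lem:box} applies with $\bp=\one$ and $\bv=\one/(1-\delta^-)$. For every nonempty $I$ it gives $\det D_I>0$ and $\bz=D_I^{-1}\one>\zero$.

No entry of $D$ exceeds $1$, so $\one\tr\bz\ge1$. Hence $\kappa=1-\mu+\mu\one\tr\bz\ge1$. By direct computation and the determinant formula for a rank-one perturbation,
\[
Q_I\bz=\kappa\one,\qquad \det Q_I=(1-\mu)^{|I|-1}\kappa\det D_I.
\]
Thus $I$ is feasible for $(A,\one)$, and the minors are positive if $\mu<1$. If $\mu>1$, then \eqref{eq:mean} gives $q_{ij}>1$ for $i\ne j$. For $\bb=\one$, the linearization at the unit vector $\be_j$ then has the negative eigenvalues $-1$ and $1-q_{ij}$, $i\ne j$.
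\end{proof}

For $0\le\mu<1$ and $N\ge3$ the bound in \eqref{eq:mean} is sharp. Let $R$ be the cyclic permutation matrix with $R_{i,i+1}=1$, indices taken modulo $N$, and let
\[
Q=\mu\one\one\tr+(1-\mu)\Id+\varepsilon R,\qquad\varepsilon>0.
\]
Here \eqref{eq:mean} means $\varepsilon<1-\mu$. If $\varepsilon\ge1-\mu$ and $\bb=\one$, then $r_{i+1}(\be_i)=1-\mu>0$ and $r_i(\be_{i+1})=1-\mu-\varepsilon\le0$. So $\be_1,\ldots,\be_N$ form a cycle in $\mathrm{WG}$.

If $\varepsilon<1-\mu$, then $Q+Q\tr$ is positive definite and Theorem~\ref{thm:main}(d) applies for every $N$. For fixed $\mu,\varepsilon>0$ and large $N$, none of the acyclicity criteria in \cite{BKLM26} does. Indeed, $\rho(B)=(N-1)\mu+\varepsilon$. The other general criterion there, Corollary~4.6, which includes the symmetrizable case, requires a positive diagonal $H$ such that $G=HQ+Q\tr H$ is positive definite and
\[
\|G^{-1/2}KG^{-1/2}\|_2<\tan\frac{\pi}{2^N-N-2},\qquad K=Q\tr H-HQ.
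\]
If $Q\bz=\lambda\bz$, then $2\lambda\,\bz^*H\bz=\bz^*G\bz-\bz^*K\bz$, so the norm is at least $|\operatorname{Im}\lambda|/\operatorname{Re}\lambda$. Take $\lambda=1-\mu+\varepsilon\zeta$, where $\zeta^N=1$ and $|\operatorname{Im}\zeta|\ge\frac12$. The norm is then at least $\varepsilon/4$ for every $H$, while the right-hand side tends to zero.

\subsection{Food webs}

Suppose that, for $i\ne j$, either $a_{ij}=a_{ji}=0$ or $a_{ij}a_{ji}<0$. We say that $i$ is a \emph{prey} of $j$, and $j$ a \emph{predator} of $i$, if $a_{ji}>0$. We call $A$ a \emph{tree web} if the undirected graph of these links is a tree.

\begin{proposition}\label{prop:web}
Every tree web belongs to $\cV$. If each species has at most one prey, or if each species has at most one predator, then it also belongs to $\cF$, whatever the magnitudes of its entries.
\end{proposition}
\begin{proof}
The first assertion is well known. On a tree one can choose $h_i>0$ with $h_ia_{ij}=-h_ja_{ji}$ for $i\ne j$, and then $HA+A\tr H$ is diagonal and negative definite. In particular, all principal submatrices are nonsingular.

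Transposition exchanges prey and predators, so it suffices to show that $A$ is fully feasible when each species has at most one prey. The links are then oriented away from a root, the only species without prey. Let $n(i)$ be the distance from $i$ to the root, and put $p_i=\varepsilon^{n(i)}$.

For any set $I$, the matrix $Q_I$ is block diagonal, with blocks indexed by the connected components of $I$. So let $I$ be connected. It has a unique element $k$ with least $n(k)$, and every other $j\in I$ has its prey $\pi(j)$ in $I$. Working downwards from the top predators, define positive numbers
\[
\delta_j=q_{jj}+\sum_{l\in I:\,\pi(l)=j}\frac{q_{jl}\,|q_{lj}|}{\delta_l},\qquad j\in I.
\]
Substitution shows that the solution of $Q_I\bz=\be_k$ is given by $z_k=1/\delta_k$ and $z_j=|q_{j,\pi(j)}|\,z_{\pi(j)}/\delta_j$ for $j\ne k$. It is positive. Hence
\[
Q_I^{-1}\bp_I=\varepsilon^{n(k)}\bigl(\bz+O(\varepsilon)\bigr)>\zero
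\]
for small $\varepsilon>0$, and one $\varepsilon$ serves for the finitely many sets $I$.
\end{proof}

This family shows that Theorem~\ref{thm:closed} reaches beyond linear potentials. In the tree web
\[
A=\begin{pmatrix}-1&-2&-2&0\\2&-1&0&0\\2&0&-1&-2\\0&0&2&-1\end{pmatrix}
\]
each species has at most one prey, so $A$ is fully feasible. The vectors
\[
\bd_1=(0,0,-2,1)\tr,\qquad\bd_2=(-2,-4,5,0)\tr,\qquad\bd_3=(-10,9,-4,-8)\tr
\]
are positive multiples of the vector $\bd$ in \eqref{eq:cd} for $(U,j)=(\{3,4\},4)$, $(\{1,2,3\},3)$ and $(\{1,2,3,4\},2)$, respectively. Since $6\bd_1+3\bd_2+\bd_3=-(16,3,1,2)\tr$, no $\bc>\zero$ satisfies all three inequalities \eqref{eq:cd}. By Proposition~\ref{prop:biomass}, no weighted biomass increases along all edges for all $\bb$.

Finally, the restriction on prey or predators in Proposition~\ref{prop:web} cannot be dropped. Consider the tree web with
\begin{align*}
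r_1&=15-u_1-2u_2+u_4-u_6, & r_3&=80-10u_2-u_3, & r_5&=-20+10u_2-u_5,\\
r_2&=-5+2u_1-u_2+u_3-u_5, & r_4&=80-10u_1-u_4, & r_6&=-20+10u_1-u_6.
\end{align*}
It has the following equilibria and invasion rates:
\[
\begin{array}{lll}
\bx_1=(1,7,10,0,0,0), & r_4(\bx_1)=70, & r_6(\bx_1)=-10,\\
\bx_2=(7,9,0,10,0,0), & r_5(\bx_2)=70, & r_3(\bx_2)=-10,\\
\bx_3=(9,3,0,0,10,0), & r_6(\bx_3)=70, & r_4(\bx_3)=-10,\\
\bx_4=(3,1,0,0,0,10), & r_3(\bx_4)=70, & r_5(\bx_4)=-10.
\end{array}
\]
Thus $\bx_1\to\bx_2\to\bx_3\to\bx_4\to\bx_1$ in $\mathrm{IG}$. For $A\in\cV$ every edge of $\mathrm{IG}$ is an edge of $\mathrm{CG}$ \cite[Theorem~3.2]{BKLM26}, so this is a heteroclinic cycle.

\appendix

\section{Diagonal dominance and the class \texorpdfstring{$\cF$}{F}}\label{sec:app}

The results of this appendix are known in complementarity theory and go back to Pang and Chandrasekaran \cite{PC}; see also \cite[Section~4.8]{CPS}. We prove them in the form used above.

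\begin{lemma}\label{lem:box}
Let $D=(d_{ij})$ have positive diagonal, and let $\bv>\zero$ and $\bp$ satisfy
\begin{equation}\label{eq:box}
\sum_{j\ne i}d_{ij}^+v_j<p_i\le d_{ii}v_i-\sum_{j\ne i}d_{ij}^-v_j\qquad(i=1,\ldots,N).
\end{equation}
Then $\det D_I>0$ and $D_I^{-1}\bp_I>\zero$ for every nonempty $I$.
\end{lemma}
\begin{proof}
By \eqref{eq:box}, $D\diag(\bv)$ is strictly row diagonally dominant with positive diagonal. Its principal minors, and hence those of $D$, are therefore positive. Again by \eqref{eq:box}, the map
\[
\bz\longmapsto\Bigl(\frac1{d_{ii}}\Bigl(p_i-\sum_{j\in I\setminus\{i\}}d_{ij}z_j\Bigr)\Bigr)_{i\in I}
\]
sends the box $\zero\le\bz\le\bv_I$ into its subset $\zero<\bz\le\bv_I$. By Brouwer's theorem it has a fixed point, which is a positive solution of $D_I\bz=\bp_I$.
\end{proof}

\begin{proposition}\label{prop:H}
Every $A\in\cH$ is fully feasible.
\end{proposition}
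\begin{proof}
Take $\bv$ as in \eqref{eq:dominance}, and put $p_i=q_{ii}v_i-\sum_{j\ne i}q_{ij}^-v_j$. Then \eqref{eq:box} holds for $D=Q$, and Lemma~\ref{lem:box} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACCL} E.R. Arag\~ao-Costa, T. Caraballo, A.N. Carvalho and J.A. Langa, \emph{Stability of gradient semigroups under perturbations}, Nonlinearity 24 (2011), 2099--2117.

\bibitem{BH} M.-M. Beldiman and A.-D. Halanay, \emph{A five-species counterexample to the Hofbauer--Kon--Saito conjecture on qualitative permanence}, arXiv:2610.38374 (2026).

\bibitem{BKLM25} M.C. Bortolan, P. Kalita, J.A. Langa and R.O. Moura, \emph{A theoretical and computational study of heteroclinic cycles in Lotka--Volterra systems}, J. Math. Biol. (2025).

\bibitem{BKLM26} M.C. Bortolan, P. Kalita, J.A. Langa and R.O. Moura, \emph{Preventing cycles in Lotka--Volterra systems}, arXiv:2611.26473 (2026).

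\bibitem{BFW} G. Butler, H.I. Freedman and P. Waltman, \emph{Uniformly persistent systems}, Proc. Amer. Math. Soc. 96 (1986), 425--430.

\bibitem{CPS} R.W. Cottle, J.-S. Pang and R.E. Stone, \emph{The Linear Complementarity Problem}, Academic Press, 1992.

\bibitem{GMR} B. G\"artner, W.D. Morris, Jr. and L. R\"ust, \emph{Unique sink orientations of grids}, Algorithmica 51 (2008), 200--235.

\bibitem{Goh} B.S. Goh, \emph{Global stability in many-species systems}, Amer. Natur. 111 (1977), 135--143.

\bibitem{Hale} J.K. Hale, \emph{Asymptotic Behavior of Dissipative Systems}, Amer. Math. Soc., 1988.

\bibitem{HSch} J. Hofbauer and S.J. Schreiber, \emph{Permanence via invasion graphs: incorporating community assembly into modern coexistence theory}, J. Math. Biol. 85 (2022), article 54.

\bibitem{HSig} J. Hofbauer and K. Sigmund, \emph{Evolutionary Games and Population Dynamics}, Cambridge University Press, 1998.

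\bibitem{Klaus} L. Klaus, \emph{A strongly polynomial reduction for linear programs over grids}, arXiv:1405.1827 (2014).

\bibitem{Lovasz} L. Lov\'asz, \emph{Submodular functions and convexity}, in: Mathematical Programming: The State of the Art, Springer, 1983, 235--257.

\bibitem{Mangasarian} O.L. Mangasarian, \emph{Linear complementarity problems solvable by a single linear program}, Math. Programming 10 (1976), 263--270.

\bibitem{MayLeonard} R.M. May and W.J. Leonard, \emph{Nonlinear aspects of competition between three species}, SIAM J. Appl. Math. 29 (1975), 243--253.

\bibitem{ML} W.D. Morris, Jr. and J. Lawrence, \emph{Geometric properties of hidden Minkowski matrices}, SIAM J. Matrix Anal. Appl. 10 (1989), 229--232.

\bibitem{PC} J.-S. Pang and R. Chandrasekaran, \emph{Linear complementarity problems solvable by a polynomially bounded pivoting algorithm}, Math. Programming Stud. 25 (1985), 13--27.

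\bibitem{SS} J.W. Spaak and S.J. Schreiber, \emph{Building modern coexistence theory from the ground up: the role of community assembly}, Ecol. Lett. 26 (2023), 1840--1861.

\end{thebibliography}

\end{document}
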